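\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Self-consistent operators at arbitrary coupling]{Wegner estimates and localization for self-consistent operators at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study disordered lattice fermions in reduced Hartree--Fock theory at positive temperature, with a repulsive interaction of any strength. We prove Wegner and Minami bounds with the optimal powers of the volume and of the interval length, exponential dynamical localization at large disorder in every dimension, and pure point spectrum at every disorder in dimension one. Earlier results required a weak interaction of short range. The proofs rest on abstract theorems which also apply to Coulomb forces with random background charges, and which give a Wegner estimate for the Bogoliubov frequencies of a disordered condensate.
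\end{abstract}

\maketitle

\section{Introduction}

\textbf{Background.} In a mean-field theory of a disordered solid, a particle moves in the external random potential $\omega$ and in the potential created by all the other particles. Their sum $W$ solves a nonlinear equation. Each value $W_x$ depends on the whole configuration $\omega$, with no definite monotonicity, and a change of one variable $\omega_x$ is no longer a perturbation of rank one. The usual proofs of Wegner's estimate \cite{W} and of localization therefore do not apply. The difficulty has a physical side too, since a strong repulsion screens the disorder.

Such models were constructed in infinite volume by Canc\`es, Lahbabi and Lewin \cite{CLL}. Ducatez \cite{Du} proved localization at zero temperature, when the Fermi level lies in a gap and the interaction is too weak to close it. Matos and Schenker \cite{MS} treated positive temperatures without a gap, and Matos \cite{Ma} obtained further localization regimes and Poisson statistics. The localization results of \cite{Du,MS,Ma} are all perturbative in the interaction, which is also assumed to have short range. To our knowledge it has remained open whether a Wegner estimate or localization holds for a strong interaction, or for Coulomb forces of any strength.

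\textbf{Results.} We answer both questions for lattice fermions at positive temperature. Section~\ref{sec:abs} states the abstract theorems. In Section~\ref{sec:app} we apply them to summable interactions, to Coulomb forces, and to the excitations of a Bose condensate. They are proved in Section~\ref{sec:proofs}. The Appendix contains the response estimates and the infinite-volume limit.

As in \cite{MS}, we take $W$ as the variable of integration. The map $W\mapsto\omega$ is explicit. Its derivative is invertible because the free energy is convex, and the linear response of the Fermi gas varies by a bounded amount \emph{in trace norm} when one coordinate $W_x$ runs over the whole real line. These two facts replace the smallness of the interaction. We do not estimate conditional densities, which may be unbounded. Instead we dominate the law of $W$ on any set $S$ of sites by a product measure, at a cost $C^{|S|}$.

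\textbf{Notations.} Let $\Lambda=(\Z/L\Z)^d$ with $L\ge3$, and let $|x-y|$ be the graph distance. We write $A$ for the adjacency operator and $\Delta=A-2d$. For a real potential $W$ we put
\[
h(W)=-tA+W,\qquad 0<t\le 1,
\]
both on $\Lambda$ and on $\Z^d$. The variables $\omega_x$ are independent, with a common right-continuous density $\varrho$ of finite total variation $v$. Thus $\varrho\le v/2$. Uniform, Gaussian and Cauchy laws are allowed. Multiplying $\omega$ by $\lambda>0$ divides $v$ by $\lambda$, so large disorder means small $v$.

For a bounded open interval $I$, the \emph{eigenfunction correlator} of an operator $h$ is
\[
Q(x,y;I)=\sup\big\{|\langle\delta_x,f(h)\delta_y\rangle| : f\in C_c(I),\ |f|\le1\big\}.
\]
It is the total variation on $I$ of the corresponding spectral measure. In particular it bounds $|\langle\delta_x,e^{-i\tau h}\one_I(h)\delta_y\rangle|$ at all times $\tau$. The trace norm is denoted by $\|\cdot\|_{\tr}$, and $\one\in\R^\Lambda$ is the constant vector.

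\textbf{Remark.} We do not treat fermions at zero temperature, or regimes in which the mean-field equation has several solutions, such as the magnetic phases of unrestricted Hartree--Fock theory.

\section{Abstract Theorems}\label{sec:abs}

We consider a random field $u$ defined implicitly by an equation $\Phi(u)=\omega$. The quantitative assumptions concern $\Phi$ and its Jacobian. We need no decay or sign information on the dependence of $u$ on $\omega$.

\subsection{The Wegner estimate}
\subsection*{Hypotheses (A)}
\begin{enumerate}[1)]
\item $\cC$ is an open interval containing $\supp\varrho$, the set $\cO\subseteq\R^\Lambda$ is open, and $\Phi:\cO\to\cC^\Lambda$ is a $C^2$ diffeomorphism. We put $u=\Phi^{-1}(\omega)$ and $J=|\det D\Phi|$.
\item On $\cO$ we have $\sum_x|\partial_x\Phi_y|\le a$ for every $y$, and $|\partial_x\log J|\le b$ for every $x$.
\item The functions $\lambda_1,\dots,\lambda_n:\R^\Lambda\to\R$ are continuous. For each $E$, the number $N_E(u)=\#\{j:\lambda_j(u)\le E\}$ changes by at most $r$ when one coordinate of $u$ is changed.
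\item There is $\gamma>0$ such that $\lambda_j(u+s\one)\ge\lambda_j(u)+\gamma s$ for all $j$, all $u\in\cO$ and all $s\ge0$.
\end{enumerate}

\begin{thm}\label{thm:weg}
Under Hypotheses \textup{(A)}, every bounded interval $I$ satisfies
\[
\E\,\#\{j:\lambda_j(u)\in I\}\le \frac{r(av+b)}{\gamma}\,|\Lambda|\,|I|.
\]
\end{thm}

Condition 4 is the diagonal growth condition of Stollmann \cite{St}. Sabri \cite{Sa} used it, together with monotonicity in each coordinate, to obtain abstract Wegner bounds for correlated variables. Those bounds are quadratic in the volume. Here Conditions 2 and 3 replace monotonicity and give a linear bound, through the integration by parts and interlacing argument that goes back to \cite{W}. The proof is in Section~\ref{sec:pweg}.

\subsection{Domination and localization}
In this subsection the field is itself the potential, and we call it $W$.

\subsection*{Hypotheses (B)}
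Condition (A.1) holds, and $\Phi$ extends to an injective $C^2$ map on $\R^\Lambda$ with $J>0$. There is an interval $\cD\supseteq[0,1]$ with $\cO\subseteq\cD^\Lambda$ such that, whenever $W,W'\in\cD^\Lambda$ differ at most at the site $x$,
\begin{enumerate}[1)]
\item $|\Phi_x(W)-W_x|\le R$;
\item $|\Phi_y(W)-\Phi_y(W')|\le k(x,y)$ for $y\ne x$, where $k$ is a fixed nonnegative kernel with $\sum_y k(x,y)\le\kappa$;
\item $J(W)\le e^{b'}J(W')$.
\end{enumerate}
We set
\begin{equation}\label{eq:const}
C_*=(2R+1)\,e^{b'+2v\kappa},\qquad \theta=6d\,C_*\sqrt{t\,v\,(1+2Rv)}.
\end{equation}

\begin{prp}\label{prp:dom}
Assume \textup{(B)}. There is a function $m:\R\to[0,v/2]$, depending only on $\varrho$ and $R$, such that $\int m\le1+2Rv$ and the following holds. For every $S\subseteq\Lambda$ there is a probability measure $\nu_S$ on $\R^{\Lambda\setminus S}$ with
\[
\E f(W)\le C_*^{|S|}\int f(W)\prod_{x\in S}m(W_x)\,\dd W_x\;\nu_S(\dd W_{\Lambda\setminus S})
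\]
for all Borel functions $f\ge0$.
\end{prp}

Choosing for $S$ a pair of sites or a self-avoiding path leads to the next theorem. The proofs are in Sections~\ref{sec:pdom} and~\ref{sec:ploc}.

\begin{thm}\label{thm:loc}
Assume \textup{(B)}. Let $h=h(W)$, let $I$ be a bounded open interval, and put $n_I=\tr\one_I(h)$.
\begin{enumerate}[\rm (1)]
\item We have $\E\{n_I(n_I-1)\}\le\big(\tfrac{\pi}{2}C_*v\,|\Lambda|\,|I|\big)^2$.
\item If $\theta<1$, then for all $x,y\in\Lambda$,
\[
\E\,Q(x,y;I)\le\Big(\frac{C_*v\,|I|}{2(1-\theta)}\,\theta^{|x-y|}\Big)^{2/3}.
\]
\end{enumerate}
\end{thm}

\section{Applications}\label{sec:app}

\subsection{Reduced Hartree--Fock theory}\label{sec:hf}
Fix an inverse temperature $\beta\in(0,\infty)$ and let $F(E)=(1+e^{\beta E})^{-1}$. A chemical potential can be absorbed in a translation of $\varrho$. The particle density and the response matrix are
\[
\rho_x(W)=\langle\delta_x,F(h(W))\delta_x\rangle,\qquad \chi_{xy}(W)=-\frac{\partial\rho_x}{\partial W_y}(W).
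\]
The next lemma is proved in Section~\ref{sec:resp}.

\begin{lem}\label{lem:resp}
For every $W\in\R^\Lambda$ the matrix $\chi$ is real symmetric, and the following hold.
\begin{enumerate}[\rm (i)]
\item $|F'(\|h(W)\|)|\le\chi\le\beta/4$ as quadratic forms.
\item $\sum_y|\chi_{xy}|\le\beta/4$.
\item $\|\partial_x\chi\|_{\tr}\le\beta^2/7$ and $\int_\R\|\partial_x\chi\|_{\tr}\,\dd W_x\le\pi\beta/2$.
\item $\int_\R|\chi_{xy}|\,\dd W_x\le k_0(x,y)$, where $k_0$ does not depend on $W$, and $\sum_yk_0(x,y)\le\kappa_0$ for some $\kappa_0=\kappa_0(d,\beta)$.
\end{enumerate}
\end{lem}

Let $w\in\ell^1(\Z^d)$ be real and even, and put $U=\|w\|_1$. We assume that its Fourier transform satisfies
\begin{equation}\label{eq:stable}
\widehat w\ge-4\vartheta/\beta\qquad\text{for some }\vartheta\in[0,1).
\end{equation}
An interaction is \emph{repulsive} if $\widehat w\ge0$. In that case \eqref{eq:stable} holds with $\vartheta=0$, however large $U$ and $\beta$ are. The self-consistent equation is
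\begin{equation}\label{eq:hf}
W=\omega+w*\rho(W),
\end{equation}
where $w$ is periodized when we work on $\Lambda$. On $\Z^d$, a \emph{stationary solution} is a random field $W$ which solves the equation almost surely and for which the joint law of $(\omega,W)$ is translation invariant.

\textbf{Example.} For $w=U\delta_0$, equation \eqref{eq:hf} is the restricted Hartree--Fock equation of the disordered Hubbard model, in which the two spin species have the same density.

\textbf{Discussion of the results.}
\begin{enumerate}[\textbullet]
\item The positive-temperature results of \cite{MS,Ma} concern small interactions. Theorem~\ref{thm:hf} covers every repulsive interaction, and every interaction with $U<4/\beta$. The only decay required of $w$ is summability, and $\varrho$ may have compact support.
\item Some growth of the Wegner constant in $\beta U$ is unavoidable. In the limit $t=0$ with $w=U\delta_0$, the equation reads $W_x-UF(W_x)=\omega_x$. The density of $W_x$ at the Fermi level is then $(1+\beta U/4)\varrho(-U/2)$.
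\item In the same limit with $w=-U\delta_0$, the map $W_x\mapsto\omega_x$ ceases to be injective when $U>4/\beta$. This explains the threshold in \eqref{eq:stable}.
\end{enumerate}

\begin{thm}\label{thm:hf}
Assume \eqref{eq:stable}. Equation \eqref{eq:hf} has exactly one solution on each torus. On $\Z^d$ it has exactly one stationary solution, which is a translation covariant function of $\omega$. Let $h=h(W)$, and let $I$ be any bounded open interval.
\begin{enumerate}[\rm (1)]
\item On every torus,
\[
\E\tr\one_I(h)\le C_W|\Lambda|\,|I|,\qquad C_W=\Big(1+\frac{\beta U}{4}\Big)v+\frac{\beta^2U}{7(1-\vartheta)}.
\]
On $\Z^d$, the integrated density of states is Lipschitz with constant $C_W$.
\item On every torus, $\E\{n_I(n_I-1)\}\le C_M|\Lambda|^2|I|^2$, with $C_M$ independent of $L$, $I$ and $t$.
\item For each $v_0>0$ there is $c=c(d,\beta,U,\vartheta,v_0)>0$ with the following property. If $v\le v_0$ and $tv\le c$, then
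\[
\E\,Q(x,y;I)\le C\,|I|^{2/3}e^{-|x-y|}
\]
on every torus and on $\Z^d$, with $C$ independent of $L$, $I$, $x$ and $y$. On $\Z^d$, almost surely, $h$ then has pure point spectrum and a complete set of exponentially decaying eigenfunctions.
\item If $d=1$ and $\varrho$ has compact support, then $h$ has pure point spectrum on $\ell^2(\Z)$ almost surely, for all values of $t$ and $v$.
\end{enumerate}
\end{thm}

\begin{proof}
We treat the torus here. The statements on $\Z^d$ are deduced in Section~\ref{sec:inf}.

Let $\cC=\cD=\R$ and $\Phi(W)=W-w*\rho(W)$. Regard $w$ as a symmetric matrix. Then $-g\le w\le U$, where $g=\min(U,4\vartheta/\beta)$. The derivative $D\Phi=1+w\chi$ is similar to $1+\chi^{1/2}w\chi^{1/2}$, which is at least $1-\vartheta$ by Lemma~\ref{lem:resp}(i). Since $|\Phi_x(W)-W_x|\le U$, the map $\Phi$ is proper. A proper local diffeomorphism of $\R^\Lambda$ is a diffeomorphism, by Hadamard's theorem. This gives existence, uniqueness and (A.1).

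Next,
\[
\partial_x\log J=\tr\big(T(w)\,\partial_x\chi\big),\qquad T(w):=(1+w\chi)^{-1}w .
\]
For fixed $\chi$, the symmetric matrix $T(w)$ is defined on the convex set of symmetric matrices $w\ge-g$. Its derivative in a direction $\dot w$ is $(1+w\chi)^{-1}\dot w\,(1+\chi w)^{-1}$, which is nonnegative when $\dot w\ge0$. Therefore
\[
-\frac{g}{1-\vartheta}\le T(-g)\le T(w)\le T(U)\le U,
\]
and $\|T(w)\|\le U/(1-\vartheta)$. By Lemma~\ref{lem:resp}, (A.2) and (B) hold with
\[
a=1+\frac{\beta U}4,\quad b=\frac{\beta^2U}{7(1-\vartheta)},\quad R=U,\quad \kappa=U\kappa_0,\quad b'=\frac{\pi\beta U}{2(1-\vartheta)} .
\]
The eigenvalues of $h(W)$ satisfy (A.3) with $r=1$, by interlacing, and (A.4) with $\gamma=1$. Parts (1) and (2) follow from Theorems~\ref{thm:weg} and~\ref{thm:loc}. If $v\le v_0$, then \eqref{eq:const} bounds $\theta$ by a constant times $\sqrt{tv}$. Choosing $c$ so that $\theta\le e^{-3/2}$ gives (3).
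\end{proof}

\subsection{Coulomb forces}\label{sec:coul}
Now $\omega_x$ is a random background charge, and we assume $\supp\varrho\subset(\varepsilon,1-\varepsilon)$ for some $\varepsilon>0$. The potential solves the Poisson equation
\begin{equation}\label{eq:coul}
-\Delta W=\alpha\big(\rho(W)-\omega\big),
\end{equation}
with an arbitrary coupling $\alpha>0$. On the torus, the equation enforces neutrality, which fixes the additive constant in $W$. This is a lattice version, at positive temperature, of the Coulomb model of \cite{CLL}. The interaction kernel is not summable, and it is not covered by \cite{Du,MS,Ma} even for small $\alpha$.

\begin{thm}\label{thm:coul}
Equation \eqref{eq:coul} has exactly one solution on each torus. On $\Z^d$ it has exactly one essentially bounded stationary solution, which is a translation covariant function of $\omega$. Parts \textup{(1)}, \textup{(2)} and \textup{(4)} of Theorem~\ref{thm:hf} hold, with constants $C_W$ and $C_M$ depending only on $d,\beta,\alpha,\varepsilon,v$. The conclusions of part \textup{(3)} hold for $t\le t_0$, where $t_0=t_0(d,\beta,\alpha,\varepsilon,v)>0$.
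\end{thm}

\begin{proof}
Again we treat the torus and refer to Section~\ref{sec:inf} for $\Z^d$. Let $\cC=(\varepsilon,1-\varepsilon)$ and $\Phi(W)=\rho(W)+\alpha^{-1}\Delta W$. The function
\[
\mathcal E(W)=\frac1{2\alpha}\langle W,-\Delta W\rangle+\frac1\beta\tr\log\big(1+e^{-\beta h(W)}\big)+\langle\omega,W\rangle
\]
has gradient $\omega-\Phi(W)$ and Hessian $\chi-\alpha^{-1}\Delta>0$. Thus $\Phi$ is injective and $J>0$. Apply Jensen's inequality to the spectral measure of each $\delta_x$, whose mean is $W_x$. For $\omega\in\cC^\Lambda$ this gives
\[
\mathcal E(W)\ge\sum_x\big(\max(-W_x,0)+\omega_xW_x\big)\ge\varepsilon\sum_x|W_x| .
\]
Hence $\mathcal E$ has a minimizer, and (A.1) holds with $\cO=\Phi^{-1}(\cC^\Lambda)$.

The spectral measure of $\delta_x$ has variance $2dt^2\le2d$. By Chebyshev's inequality, $\rho_x\le F(W_x/2)+8d/W_x^2$ when $W_x>0$. Choose $R_0\ge1$ with $F(R_0/2)+8d/R_0^2<\varepsilon$. If $W\in\cO$ is maximal at $x$, then \eqref{eq:coul} gives $\rho_x\ge\omega_x>\varepsilon$, so $W_x\le R_0$. The same argument with $1-\rho_x$ applies at a minimum. Thus $\cO\subseteq\cD^\Lambda$ for $\cD=[-R_0,R_0]$.

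On $\cD^\Lambda$, Lemma~\ref{lem:resp}(i) gives $\chi-\alpha^{-1}\Delta\ge c_0:=|F'(R_0+2d)|$. It follows that $|\partial_x\log J|\le c_0^{-1}\|\partial_x\chi\|_{\tr}$ there. So (A.2) and (B) hold with
\[
a=\frac\beta4+\frac{4d}\alpha,\quad b=\frac{\beta^2}{7c_0},\quad R=1+R_0+\frac{4dR_0}\alpha,\quad \kappa=\kappa_0+\frac{4dR_0}{\alpha},\quad b'=\frac{\pi\beta}{2c_0}.
\]
None of these constants depends on $t$. Theorems~\ref{thm:weg} and~\ref{thm:loc} now apply as before.
\end{proof}

\subsection{Bogoliubov frequencies}
Our last application concerns bosons at zero temperature. Suppose that $\supp\varrho\subset\cC=(c_-,c_+)$, with $0<c_-<c_+<\infty$. Here $\omega_x$ is the chemical potential minus the external potential. For $g>0$, let $\psi>0$ solve the Gross--Pitaevskii equation
\[
-\Delta\psi+g\psi^3=\omega\psi\qquad\text{on }\Lambda .
\]
Put $L_-=-\Delta-\omega+g\psi^2$ and $L_+=L_-+2g\psi^2$. The Bogoliubov frequencies $\Omega_j>0$ are the square roots of the nonzero eigenvalues of $L_-L_+$; see \cite{Lu} for the physical background. We use the coordinates $\log\psi_x$, in which a dilation of $\psi$ is a diagonal shift. Logarithmic coordinates serve the same purpose in \cite{LPPV} and \cite{Sa}.

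\begin{thm}
The positive solution $\psi$ exists and is unique. There is $C=C(d,c_-,c_+)$ such that, for all $g>0$, all $L$ and all $0<s_1<s_2$,
\[
\E\,\#\{j:s_1\le\Omega_j\le s_2\}\le C(1+v)\,|\Lambda|\log(s_2/s_1).
\]
\end{thm}

\begin{proof}
Write $\psi=e^u$. The equation becomes $\Phi(u)=\omega$, where
\[
\Phi_x(u)=\sum_{y\sim x}\big(1-e^{u_y-u_x}\big)+ge^{2u_x}.
\]
If $u-u'$ has a positive maximum at $x$, then $\Phi_x(u)>\Phi_x(u')$. Hence $\Phi$ is injective. For $\omega\in\cC^\Lambda$, the energy $\langle\psi,(-\Delta-\omega)\psi\rangle+\frac g2\sum_x\psi_x^4$ is coercive, and it is negative at small constants. It therefore has a nonzero minimizer $\psi\ge0$, which is strictly positive by the equation. Evaluating $\Phi$ at the extrema of $u$ shows that $c_-<g\psi_x^2<c_+$ on $\cO=\Phi^{-1}(\cC^\Lambda)$.

For every $u\in\R^\Lambda$, the operator $L_-$ is $-A$ plus the potential $\sum_{y\sim x}e^{u_y-u_x}$. It is nonnegative, with kernel spanned by $\psi$. Thus $L_+>0$, and there are $|\Lambda|-1$ frequencies. Also $D\Phi=\psi^{-1}L_+\psi$, so that $J=\det L_+$ and (A.1) holds.

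Let $a=4d\sqrt{c_+/c_-}+2c_+$. On $\cO$, the absolute row sums of $D\Phi$ are at most $a$, and
\[
2c_-\le L_+\le a,\qquad \|\partial_xL_+\|_{\tr}\le2a .
\]
This gives (A.2) with $b=a/c_-$.

Take $\lambda_j=\log\Omega_j$, in increasing order. For $s>0$, the number $1+\#\{j:\Omega_j\le s\}$ counts the nonpositive eigenvalues of $L_--s^2L_+^{-1}$. A change of $u_x$ changes each of $L_-$ and $L_+^{-1}$ by a matrix of rank at most $2d+1$. So (A.3) holds with $r=4d+2$.

Finally, put $\gamma=2c_-/a\le1$. The shift $u\mapsto u+s\one$ leaves $L_-$ unchanged. For $u\in\cO$ and $s\ge0$,
\[
L_+(u+s\one)=L_+(u)+2g(e^{2s}-1)\psi^2\ge\big(1+\gamma(e^{2s}-1)\big)L_+(u)\ge e^{2\gamma s}L_+(u).
\]
The $\Omega_j^2$ are the nonzero eigenvalues of $L_-^{1/2}L_+L_-^{1/2}$, so min-max gives (A.4). Now apply Theorem~\ref{thm:weg}.
\end{proof}

\section{Proofs of the general theorems}\label{sec:proofs}

Under (A.1), the field $u$ has the density
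\begin{equation}\label{eq:p}
p(u)=J(u)\prod_{y\in\Lambda}\varrho(\Phi_y(u))\quad\text{on }\cO,\qquad p=0\quad\text{outside }\cO.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:weg}}\label{sec:pweg}
\begin{proof}
Mollifying and normalizing $\max(\varrho-\eta,0)$ for small $\eta>0$ produces densities $\varrho_i\in C_c^\infty(\cC)$ with $\varrho_i\to\varrho$ in $L^1$ and $\limsup\|\varrho_i'\|_1\le v$. The quantity to be averaged is a bounded function of finitely many variables. We may therefore assume $\varrho\in C_c^\infty(\cC)$, in which case $p\in C_c^1(\R^\Lambda)$.

Differentiating \eqref{eq:p} and using (A.2), we obtain on $\cO$
\[
\sum_x|\partial_xp|\le b\,|\Lambda|\,p+aJ\sum_y|\varrho'(\Phi_y)|\prod_{z\ne y}\varrho(\Phi_z).
\]
The change of variables $\omega=\Phi(u)$ then gives
\begin{equation}\label{eq:bv}
\sum_x\|\partial_xp\|_1\le(av+b)|\Lambda|.
\end{equation}

Let $s>0$ and $E'=E+\gamma s$. By (A.4), $N_{E'}(u+s\one)\le N_E(u)$ on $\cO$. Hence
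\begin{align*}
\E\{N_{E'}(u)-N_E(u)\}&\le\int\big(N_{E'}(u)-N_{E'}(u+s\one)\big)p(u)\,\dd u\\
&=\int N_{E'}(u)\big(p(u)-p(u-s\one)\big)\,\dd u\\
&=\int_0^s\sum_x\int N_{E'}(u)\,(\partial_xp)(u-\sigma\one)\,\dd u\,\dd\sigma .
\end{align*}
Since $\int\partial_xp\,\dd u_x=0$, in the term indexed by $x$ we may subtract from $N_{E'}(u)$ its value at $u_x=0$. The difference has modulus at most $r$. By \eqref{eq:bv}, the last line is at most $sr(av+b)|\Lambda|$. This proves the bound for $I=(E,E']$. Any other bounded interval is contained in one of this form whose length is arbitrarily close to its own.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:dom}}\label{sec:pdom}
\begin{proof}
Let $|\varrho'|$ be the variation measure of $\varrho$. For $\ell\ge0$ define
\[
\varrho_\ell(s)=\varrho(s)+|\varrho'|\big([s-\ell,s+\ell]\big).
\]
Then $\int\varrho_\ell=1+2\ell v$, and $\varrho(s')\le\varrho_\ell(s)$ whenever $|s-s'|\le\ell$. Take $m=\min(\varrho_R,v/2)$.

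Fix $S$, and put $\ell_y=\sum_{x\in S}k(x,y)$ for $y\notin S$. Thus $\sum_y\ell_y\le\kappa|S|$. Given $W\in\cO$ and $\xi\in[0,1]^S$, let $W'$ be equal to $\xi$ on $S$ and to $W$ elsewhere. Change the coordinates in $S$ one at a time. All intermediate points lie in $\cD^\Lambda$, so (B) gives
\[
J(W)\le e^{b'|S|}J(W'),\qquad \varrho(\Phi_y(W))\le\varrho_{\ell_y}(\Phi_y(W'))\quad(y\notin S).
\]
For $x\in S$, (B.1) gives $\varrho(\Phi_x(W))\le m(W_x)$ and $\Phi_x(W')\in[-R,R+1]$. Set
\[
\Gamma(\omega)=\prod_{x\in S}\one_{[-R,R+1]}(\omega_x)\prod_{y\notin S}\varrho_{\ell_y}(\omega_y).
\]
Inserting these bounds in \eqref{eq:p} and averaging over $\xi$, we find
\[
p(W)\le e^{b'|S|}\prod_{x\in S}m(W_x)\;q(W_{\Lambda\setminus S}),\qquad q(W_{\Lambda\setminus S}):=\int_{[0,1]^S}J(W')\,\Gamma(\Phi(W'))\,\dd\xi .
\]
Because $\Phi$ is injective, a change of variables yields
\[
\int q\le\int\Gamma=(2R+1)^{|S|}\prod_{y\notin S}(1+2v\ell_y)\le\big((2R+1)e^{2v\kappa}\big)^{|S|}.
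\]
Let $\nu_S$ be the probability measure with density proportional to $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}\label{sec:ploc}
We use two standard facts about a Hermitian matrix $h$ whose diagonal entries $W_x$ are variable and whose other entries are fixed. The first is spectral averaging \cite{AW}: the spectral measure $\mu_x$ of $\delta_x$ satisfies
\begin{equation}\label{eq:av}
\int_\R\mu_x(B)\,\dd W_x=|B|\qquad\text{for every Borel set }B\subseteq\R.
\end{equation}
The second is Minami's lemma \cite{Mi,GV}. If $\im z>0$, $M=\im(h-z)^{-1}$ and $x\ne y$, then
\begin{equation}\label{eq:mi}
\int_{\R^2}\big(M_{xx}M_{yy}-|M_{xy}|^2\big)\,\dd W_x\,\dd W_y\le\pi^2 .
\end{equation}

\begin{proof}[Proof of \textup{(1)}]
Let $\re z$ be the midpoint of $I$ and let $\im z=|I|/2$. Then $\one_I(E)\le|I|\im(E-z)^{-1}$. Summing over pairs of distinct eigenvalue indices gives
\[
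n_I(n_I-1)\le|I|^2\big((\tr M)^2-\tr M^2\big)=|I|^2\sum_{x\ne y}\big(M_{xx}M_{yy}-|M_{xy}|^2\big).
\]
Each summand is nonnegative. By Proposition~\ref{prp:dom} with $S=\{x,y\}$ and by \eqref{eq:mi}, its expectation is at most $(\pi C_*v/2)^2$.
\end{proof}

For (2) we use fractional moments \cite{AM}, in the form of the self-avoiding walk expansion \cite{Hu}, together with Aizenman's interpolation for the correlator \cite{Ai}. The dominating measure is chosen separately for each walk.

\begin{proof}[Proof of \textup{(2)}]
For $X\subseteq\Lambda$, let $h^X$ be the restriction of $h$ to $\Lambda\setminus X$, and let $G^X=(h^X-E)^{-1}$. The eigenvalues of all the $h^X$ with $x\in X$ form a finite set which does not depend on $W_x$. Since $W$ has a density, \eqref{eq:av} shows that $\mu_x$ almost surely gives this set no mass.

Let $E$ be an atom of $\mu_x$, with eigenprojection $P_E$, and let $y\ne x$. Restricting the eigenvalue equation for $P_E\delta_x$ to $\Lambda\setminus\{x\}$ gives
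\[
\varphi(E):=\frac{P_E(y,x)}{P_E(x,x)}=t\sum_{x'\sim x}G^{\{x\}}(x',y).
\]
For distinct $x',y\notin X$, the resolvent identity gives
\[
G^X(x',y)=t\,G^X(x',x')\sum_{x''\sim x',\ x''\notin X}G^{X\cup\{x'\}}(x'',y).
\]
Iterating, we obtain
\[
\varphi(E)=\sum_\pi\prod_{j=1}^n t\,g_j^\pi(E),\qquad g_j^\pi=G^{\{x_0,\dots,x_{j-1}\}}(x_j,x_j),
\]
where $\pi=(x_0,\dots,x_n)$ runs over the self-avoiding walks from $x$ to $y$. For $y=x$ the same formula holds with the trivial walk. By the Schur complement formula, $g_j^\pi=(W_{x_j}-\sigma_j)^{-1}$, where $\sigma_j$ is real and does not depend on $W_{x_0},\dots,W_{x_j}$.

For $\sigma\in\R$, split the following integral at $|s-\sigma|=\|m\|_1/(4\|m\|_\infty)$. This gives
\[
\int\frac{m(s)\,\dd s}{|s-\sigma|^{1/2}}\le4\sqrt{\|m\|_1\|m\|_\infty}\le3\sqrt{v(1+2Rv)}=:K .
\]
Fix $\pi$ and apply Proposition~\ref{prp:dom} with $S=\{x_0,\dots,x_n\}$. Integrate first over $W_{x_0}$, using \eqref{eq:av} and $m\le v/2$. Then integrate over $W_{x_1},\dots,W_{x_n}$, in this order. At each of these steps only one remaining factor $g_j^\pi$ depends on the variable. Therefore
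\[
\E\int_I\prod_{j=1}^n|t\,g_j^\pi(E)|^{1/2}\,\mu_x(\dd E)\le C_*^{n+1}\,\frac v2\,|I|\,\big(\sqrt t\,K\big)^n .
\]
There are at most $(2d)^n$ walks of length $n$, and only lengths $n\ge|x-y|$ occur. Since $\theta=2dC_*\sqrt t\,K$ and the square root is subadditive,
\[
\E\int_I|\varphi|^{1/2}\,\dd\mu_x\le\frac{C_*v\,|I|}{2(1-\theta)}\,\theta^{|x-y|}.
\]
Finally, $\int|\varphi|^2\,\dd\mu_x\le\sum_EP_E(y,y)\le1$. H\"older's inequality gives
\[
Q(x,y;I)=\int_I|\varphi|\,\dd\mu_x\le\Big(\int_I|\varphi|^{1/2}\,\dd\mu_x\Big)^{2/3},
\]
and Jensen's inequality completes the proof.
\end{proof}

\section{Appendix}

\subsection{The response matrix}\label{sec:resp}
\begin{proof}[Proof of Lemma~\ref{lem:resp}]
Let $(\phi_j)$ be a real orthonormal eigenbasis of $h=h(W)$, with eigenvalues $E_j$. First order perturbation theory gives, for $f\in\R^\Lambda$,
\[
\langle f,\chi f\rangle=\sum_{j,k}\frac{F(E_k)-F(E_j)}{E_j-E_k}\,|\langle\phi_j,f\phi_k\rangle|^2 ,
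\]
where the quotient means $-F'(E_j)$ if $E_j=E_k$. Each quotient lies between $|F'(\|h\|)|$ and $\beta/4$, and $\sum_{j,k}|\langle\phi_j,f\phi_k\rangle|^2=\|f\|^2$. This proves (i).

Put $\eta_k=(2k+1)\pi/\beta$ and $G_k=(h-i\eta_k)^{-1}$ for $k\ge0$. The partial fraction expansion of $\tanh$ reads
\[
F(E)=\frac12-\frac2\beta\sum_{k\ge0}\re\frac1{E-i\eta_k}.
\]
Differentiation gives the uniformly convergent series
\begin{equation}\label{eq:chi}
\chi_{yz}=-\frac2\beta\sum_k\re G_k(y,z)^2,\qquad \partial_x\chi_{yz}=\frac4\beta\sum_k\re\big[G_k(y,x)G_k(y,z)G_k(x,z)\big].
\end{equation}
In particular $\chi$ is symmetric. We have $\sum_k\eta_k^{-2}=\beta^2/8$ and $\sum_k\eta_k^{-3}\le\beta^3/28$. Since $\|G_k\delta_x\|\le\eta_k^{-1}$, part (ii) follows.

The matrix in square brackets in \eqref{eq:chi} is $DG_kD$, where $D$ is multiplication by the vector $G_k\delta_x$. Its trace norm is at most $\|D\|_{\mathrm{HS}}^2\|G_k\|\le\eta_k^{-1}\|G_k\delta_x\|^2$. Taking real parts of the entries does not increase the trace norm. Hence
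\[
\|\partial_x\chi\|_{\tr}\le\frac4\beta\sum_k\eta_k^{-1}\|G_k\delta_x\|^2\le\frac{\beta^2}7 .
\]
Moreover $\|G_k\delta_x\|^2=\eta_k^{-1}\im G_k(x,x)$, and $G_k(x,x)=(W_x-\zeta_k)^{-1}$, where $\zeta_k$ does not depend on $W_x$ and $\im\zeta_k\ge\eta_k$. Thus $\int\|G_k\delta_x\|^2\,\dd W_x=\pi/\eta_k$, which gives the second bound in (iii).

For (iv), first note that $\chi_{xx}\ge0$ and $0\le\rho_x\le1$, so $\int\chi_{xx}\,\dd W_x\le1$. If $y\ne x$, then
\[
G_k(x,y)=t\,G_k(x,x)\sum_{x'\sim x}G_k^{\{x\}}(x',y),
\]
where $G_k^{\{x\}}=(h^{\{x\}}-i\eta_k)^{-1}$. We bound the last factor by the Combes--Thomas argument. Choose $c>0$ with $2d(e^c-1)=\pi/(2\beta)$. Conjugation by $e^{c|\cdot-y|}$ changes $h^{\{x\}}$ by an operator of norm at most $\eta_k/2$. Hence $|G_k^{\{x\}}(x',y)|\le2\eta_k^{-1}e^{-c|x'-y|}$. Since $\int|G_k(x,x)|^2\,\dd W_x\le\pi/\eta_k$, we get
\[
\int|\chi_{xy}|\,\dd W_x\le\frac{2\pi(4d)^2}{\beta}\sum_k\eta_k^{-3}\;e^{-2c(|x-y|-1)} .
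\]
This is summable in $y$, uniformly in $L$.
\end{proof}

\subsection{The infinite-volume limit}\label{sec:inf}
We complete the proofs of Theorems~\ref{thm:hf} and~\ref{thm:coul}. Identify the tori with cubes exhausting $\Z^d$, and extend their operators by zero. If potentials $W^L$ converge pointwise to $W$, then the torus operators $h_L$ converge to $h(W)$ on finitely supported vectors, which form a core. So they converge in the strong resolvent sense, and
\begin{equation}\label{eq:sr}
\langle\delta_x,f(h_L)\delta_y\rangle\to\langle\delta_x,f(h(W))\delta_y\rangle\qquad\text{for all bounded continuous }f.
\end{equation}

\textbf{Existence.} Extend $\omega$ and the torus solution periodically. Their joint laws are translation invariant. They are also tight, because $|W_x-\omega_x|\le U$ for \eqref{eq:hf} and $|W_x|\le R_0$ for \eqref{eq:coul}. Take a weakly convergent subsequence and realize it as an almost surely convergent one. By \eqref{eq:sr} and dominated convergence, the limit is a stationary solution.

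\textbf{Uniqueness.} Take two stationary solutions $W$ and $W'$, bounded in the Coulomb case. Couple them so that they are conditionally independent given $\omega$. The triple $(\omega,W,W')$ is then stationary. The fields $f=W-W'$ and $q=\rho(W)-\rho(W')$ are bounded.

On a torus, the corresponding differences satisfy $q=-\bar\chi f$, where $\bar\chi$ is the average of $\chi$ along a segment. Since $0\le\bar\chi\le\beta/4$, this implies $\|q\|^2\le-\frac\beta4\langle f,q\rangle$. Apply this inequality to the restrictions of $W$ and $W'$ to a large cube, take expectations and divide by the volume. By \eqref{eq:sr} and stationarity, the expected error made in replacing $\rho_x$ by its torus version tends to zero as the distance from $x$ to the boundary grows. We obtain
\begin{equation}\label{eq:mono}
\E\,q_0^2\le-\tfrac\beta4\,\E\,f_0q_0 .
\end{equation}

For \eqref{eq:hf} we have $f=w*q$. The spectral representation of the stationary field $q$ and \eqref{eq:stable} give $\E f_0q_0\ge-\frac{4\vartheta}\beta\E q_0^2$. So \eqref{eq:mono} forces $q=0$, and then $f=0$.

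For \eqref{eq:coul} we have $-\Delta f=\alpha q$, hence $\E f_0q_0=\alpha^{-1}\sum_{i=1}^d\E(f_{e_i}-f_0)^2$. So \eqref{eq:mono} forces $q=0$ and makes $f$ constant in space. As $F$ is strictly decreasing, this constant is zero.

In particular, two conditionally independent copies of the same solution coincide. The solution is therefore a function of $\omega$. By stationarity this function is covariant, so $W$ is ergodic.

\textbf{The estimates.} For open $I$, both $\langle\delta_0,\one_I(h)\delta_0\rangle$ and $Q(x,y;I)$ are suprema of quantities which converge by \eqref{eq:sr}. Fatou's lemma and translation invariance carry the bounds in parts (1) and (3) from the torus to $\Z^d$.

In the setting of part (3), almost surely $\sum_ye^{|x-y|/2}Q(x,y;I)<\infty$ for every $x$ and every bounded $I$. The orbit of $\one_I(h)\delta_x$ under $e^{-i\tau h}$ is then precompact, so the spectrum is pure point by the RAGE theorem \cite{AW}. The eigenfunctions $P_E\delta_x$ span a dense subspace. They decay exponentially, because $|P_E(y,x)|\le Q(x,y;I)$ for $E\in I$.

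\textbf{Dimension one.} We use two classical results for a bounded ergodic potential on $\Z$.
\begin{enumerate}[\textbullet]
\item If $W_0$ is not a measurable function of $(W_n)_{n<0}$, then the Lyapunov exponent is positive at almost every energy. This is Kotani's theorem, in the form proved in \cite{Si83}.
\item If the Lyapunov exponent is positive at almost every energy, and the conditional law of $(W_0,W_1)$ given all other coordinates is absolutely continuous, then the spectrum is almost surely pure point \cite{Si85}.
\end{enumerate}

When $\varrho$ has compact support, all our potentials take values in a fixed compact interval $\mathcal K$. Apply Proposition~\ref{prp:dom} with $S=\{0,1\}$, and restrict $\nu_S$ to configurations with values in $\mathcal K$. Along a subsequence of tori these measures converge to a finite measure $\nu$ on $\mathcal K^{\Z\setminus S}$. The law of $W$ on $\Z$ is thus bounded by a constant times $\dd W_0\,\dd W_1\otimes\nu$. Consequently the conditional law of $(W_0,W_1)$ given the other coordinates is almost surely absolutely continuous. Both results apply, and part (4) follows. \qed

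\end{document}
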